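\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Con}{\mathsf{Con}}

\title{Background-Independence with Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent On Belot's account, a theory is background-independent to the extent that spacetime geometry fixes the physical state. This condition is studied here for four-dimensional general relativity coupled to Yang--Mills and scalar fields, with any compact connected gauge group, any representation, and any polynomial potential. The metric of a generic solution determines the matter fields up to gauge transformations and a finite-dimensional group of constant symmetries. Among theories with no more fields, it also determines the gauge algebra, the couplings, the representation, and the potential. The exceptional solutions have at least one polarization fewer than the general solution, and this bound is sharp. It follows that an open dense sector of the spatially compact solutions without symmetry is nearly background-independent.
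\end{abstract}

\section{Introduction}

A familiar slogan presents general relativity as a two-way exchange.
\begin{quote}
Space acts on matter, telling it how to move. In turn, matter reacts back on space, telling it how to curve. (Misner, Thorne, and Wheeler \cite[p.~5]{MTW})
\end{quote}
How much does space learn in this exchange? Belot \cite{Belot} makes the answer the test of background-independence.\footnote{For later discussion of this and competing accounts, see \cite{Read,Vassallo}.} He calls a theory \emph{fully background-independent} if solutions with the same geometry are gauge equivalent. He calls it \emph{nearly background-independent} if the gauge equivalence classes that share a geometry form families of bounded finite dimension. Spatially compact general relativity passes the first test in vacuum and with dust. The Einstein--Maxwell theory passes a test of this kind only generically, and Belot closes by asking for a way to compare theories that fall short in this manner.

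Positive verdicts for gauge and scalar matter rest on reconstruction theorems. Rainich \cite{Rainich} and Misner and Wheeler \cite{MW} recover one non-null Maxwell field from the metric, up to a constant duality rotation. Null fields are treated in \cite{Geroch,Torre}, and a single scalar field in \cite{Kuchar,KT}. Recently Liu \cite{Liu} has given a criterion for a stress-energy tensor satisfying the strict dominant energy condition to come from an $SU(2)$ Yang--Mills field. The criterion asks that some square root of the tensor satisfy a differential equation. Liu suggests that the resulting field is rigid, but his theorem concerns existence only. There are also uniqueness theorems for observers who may probe a spacetime with sources of their choosing \cite{KLOU,CLOP}. These do not apply here, since we are given only the metric of one solution.

The reconstruction theorems all begin by extracting a square root of the Ricci tensor at a point. When there are many fields, that step leaves almost everything undetermined, and one might expect background-independence to be lost. It is shown below that generically it is not lost, however many gauge and scalar fields there are.

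The idea is as follows. Suppose that a second matter configuration could reproduce the metric of every solution in some large family. It would then have to reproduce every short-wavelength ripple on those solutions, and also the stress-energy produced by any two ripples together. Since energy is positive, this forces the two sets of ripples to be related by an isometry that does not depend on their direction. That isometry turns out to be a symmetry. The proof makes this precise by counting Taylor coefficients.

Section \ref{secFields} fixes the class of theories, and Section \ref{secEx} gives examples that limit what can be true. Section \ref{secCount} develops the method of counting. Section \ref{secGeom} proves the main result, Theorem \ref{thmLocal}. Section \ref{secBI} applies it to spatially compact solutions and offers a comparative measure of background-independence. Section \ref{secDisc} records the limits of the results.

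\emph{Conventions.} Spacetimes are four-dimensional, oriented, and time-oriented, with signature $(+,-,-,-)$. Fields are smooth and $8\pi G_{\rm Newton}=1$. Two-spinor notation follows \cite{PR}, but the sign of the Ricci tensor is chosen so that positive energy makes it non-negative on null vectors. $D$ is the gauge- and spacetime-covariant derivative, $\Box=D^aD_a$, and $\Psi$ is the Weyl spinor. Inner products extend complex-bilinearly. A \emph{frame} is a spin frame together with a choice of gauge.

\section{Field Theories} \label{secFields}

A \emph{theory} $\mathcal T$ will consist of the following.
\begin{enumerate}[(a)]
\item A compact connected Lie group $G$, with an invariant inner product on its Lie algebra $\g$. The inner product encodes the gauge couplings.
\item A finite-dimensional Euclidean space $W$ on which $G$ acts orthogonally.
\item An invariant polynomial $V$ on $W$. Its constant term serves as the cosmological constant.
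\end{enumerate}
The \emph{size} of $\mathcal T$ is the largest of $1$, $\dim\g$, $\dim W$, and $\deg V$. Its number of \emph{polarizations} is
\[ p=2+2\dim\g+\dim W. \]
A solution $\Phi=(g,A,\phi)$ consists of a metric, a connection on a principal $G$-bundle, and a section of the associated $W$-bundle. Associated bundles are denoted by their fibres. Write the curvature of $A$ as $F_{ab}=f_{AB}\epsilon_{A'B'}+\epsilon_{AB}\bar f_{A'B'}$. The equations are
\begin{gather}
\mathbf{Ricci}_{ab}=S_{ab}:=2\langle f_{AB},\bar f_{A'B'}\rangle+\langle D_a\phi,D_b\phi\rangle-V(\phi)g_{ab},\label{eqS}\\
\langle D^aF_{ab},y\rangle=-\langle y\cdot\phi,D_b\phi\rangle\quad(y\in\g),\qquad \Box\phi=-\operatorname{grad}V(\phi).\label{eqM}
\end{gather}

\begin{definition}[Rival]
A \emph{rival} of $\Phi$ is a solution $\tilde\Phi$ of some theory $\tilde{\mathcal T}$ that has the same metric as $\Phi$. Its size is that of $\tilde{\mathcal T}$.
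\end{definition}

\begin{definition}[Copy]
A rival is a \emph{copy} of $\Phi$ if there are parallel isometric bundle embeddings $U:\g_\C\to\tilde\g_\C$ (complex-linear) and $T:W\to\tilde W$, and a parallel section $c$ of $\tilde W$, such that
\begin{equation}\label{eqCopy}
\tilde f=Uf,\qquad \tilde\phi=T\phi+c,
\end{equation}
and such that, for all $y,z\in\g_\C$ and $w\in W$,
\begin{gather}
[Uy,Uz]=U[y,z],\qquad [\overline{Uy},Uz]=U[\bar y,z],\label{eqLie}\\
Uy\cdot Tw=T(y\cdot w),\qquad Uy\cdot c=0,\label{eqRep}\\
\tilde V(Tw+c)=V(w).\label{eqPot}
\end{gather}
\end{definition}

A copy relabels the fields of $\Phi$, and any additional fields that it has are inert. In particular, it has at least as many gauge fields and scalar fields as $\Phi$.

Suppose that it has equally many, so that $U$ and $T$ are bijective. Let $\z$ consist of the central elements of $\g$ that act trivially on $W$. These correspond to the free Maxwell fields. By (\ref{eqLie}) and (\ref{eqRep}), $U$ carries $\z_\C$ onto $\tilde\z_\C$. Being unitary, it also matches their orthogonal complements. For real $y\in\z^\perp$, the element $\overline{Uy}-Uy$ is central, acts trivially on $\tilde W$, and is orthogonal to $\tilde\z$. So it vanishes. Thus $U$ is a real isometric Lie algebra isomorphism on $\z^\perp$, and a unitary duality rotation on $\z_\C$. The two theories therefore have the same gauge algebra, couplings, representation, and potential, up to isomorphism and a shift of the scalar fields.

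For $\tilde{\mathcal T}=\mathcal T$, the triples $(U,T,c)$ that satisfy (\ref{eqLie})--(\ref{eqPot}) on a single fibre form a finite-dimensional Lie group $\Gamma$, the \emph{internal symmetry group}. There is a natural homomorphism $G\to\Gamma$. Its image $G_1$ is normal, and its kernel $Z$ is a central subgroup with Lie algebra $\z$.

\section{Examples} \label{secEx}

\begin{example}\label{exMax}
In the Einstein--Maxwell theory, $f\mapsto e^{i\theta}f$ leaves $S$ unchanged. So even a generic metric fixes the field only up to $\Gamma=U(1)$. Certain null fields admit a much larger ambiguity \cite{Geroch,Torre}.
\end{example}

\begin{example}\label{exMany}
Take one hundred massless scalar fields. At a point, (\ref{eqS}) gives ten equations for the four hundred components of $D\phi$. No algebraic argument at that point can recover them up to a rotation of $W$.
\end{example}

\begin{example}\label{exTwo}
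Take one scalar field with $V=\phi^2(\phi-1)^4$, so that $p=3$ and $\Gamma$ is trivial. Every Ricci-flat metric solves the equations with $\phi\equiv0$, and also with $\phi\equiv1$. Neither solution is a copy of the other.
\end{example}

There are three morals. Uniqueness can hold only up to $\Gamma$. Its proof must use derivatives of the Ricci tensor. And it can fail on a family of solutions that retains all but one of the polarizations of the theory.

\section{Physical Degrees of Freedom} \label{secCount}

We count degrees of freedom by the growth of the number of free Taylor coefficients, as Einstein did in measuring the strength of a system of equations \cite[Appendix II]{Einstein}. The coefficients used are Penrose's \cite{Penrose}, \cite[\S\S5.10--5.11]{PR}.

\subsection{Jets and Symbols}

The \emph{variables of order $j$} are the real components, in a frame, of the totally symmetrized spinors
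\[ D^{j-2}\Psi,\qquad D^{j-1}f,\qquad D^j\phi, \]
where terms with negative exponent are omitted. They range over a real vector space $L_j$. For $j\geq2$,
\[ \dim L_j=2(j-1)(j+3)+2j(j+2)\dim\g+(j+1)^2\dim W. \]
The \emph{$k$-jet} of a solution in a frame is the resulting point of $\mathcal J_k=L_0\oplus\cdots\oplus L_k$. So
\[ \dim\mathcal J_k=pk^3/3+O(k^2). \]
A polynomial has \emph{order $j$} if it involves only variables of order at most $j$. Along a solution the variables are functions on the bundle of frames, where $D_a$ acts by horizontal differentiation. The Ricci tensor is always replaced by $S$, which has order one.

Everything in this section applies equally to a solution and a rival taken together. One adds the variables built from $\tilde f$ and $\tilde\phi$. We write $d$ for the number of polarizations of whichever system is in question. Polynomials may also depend on finitely many \emph{parameters}, which $D_a$ annihilates. For a pair, the parameters include the structure constants, representation matrices, and potential coefficients of $\tilde{\mathcal T}$ in orthonormal bases.

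\begin{lemma}\label{lemRed}
On solutions, each of the unsymmetrized derivatives $D^{j-2}\Psi$, $D^{j-1}f$, $D^j\phi$ equals its symmetrization plus a universal polynomial of order $j-1$.
\end{lemma}

\begin{proof}
Use induction on $j$. A spinor differs from its symmetrization by products of $\epsilon$'s with its contractions. Interchanging two derivatives produces curvature terms. These have order $j-1$, because the Riemann tensor does not act on the undifferentiated $\phi$.

Up to such terms, a contraction is a derivative of one of
\[ \Box\phi,\qquad D^{AA'}f_{AB},\qquad D^{AA'}\Psi_{ABCD}. \]
Here we use the fact that $\Box f$ and $\Box\Psi$ are, up to commutators, derivatives of the last two expressions. By the field equations and the Bianchi identities, the three expressions have orders $0$, $1$, and $2$. In each case this is lower than the order of the uncontracted derivative.
\end{proof}

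We use the lemma to regard $D_a$ as a derivation on polynomials that raises order by one.

A \emph{polarization vector} is an element $v=(h,\alpha,\chi)$ of the real vector space $\C\oplus\g_\C\oplus W$. For a pair it is $v=(h,\alpha,\chi,\tilde\alpha,\tilde\chi)$. Given a nonzero spinor $o$, put $\xi_a=o_A\bar o_{A'}$ and
\[ v^j_o=\bigl(\xi^{j-2}\,h\,o_Ao_Bo_Co_D,\ \ \xi^{j-1}\alpha\,o_Ao_B,\ \ \xi^j\chi\bigr)\in L_j, \]
with similar entries for a rival. These are the derivatives of a plane wave, and they span $L_j$. For $P$ of order $j$, the \emph{symbol} $\sigma_jP(o,v)$ is the derivative of $P$ in the direction $v_o^j$. Lemma \ref{lemRed} gives
\begin{equation}\label{eqSym}
\sigma_{j+1}(D_aP)(o,v)=\xi_a\,\sigma_jP(o,v).
\end{equation}

\subsection{Counting}

We use two facts about semialgebraic sets \cite[\S2.8]{BCR}. Projection and closure preserve the class and do not raise dimension. And if all fibres of a semialgebraic map have dimension at most $n$, then the dimension of its domain exceeds that of its image by at most $n$.

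\begin{lemma}\label{lemCount}
Fix $q\geq0$ and a finite list of real polynomials, each with an assigned order at most $m_0$. For $k\geq m_0$, let $\mathcal Z_k$ be the set of $k$-jets and parameter values at which
\begin{enumerate}[(i)]
\item the polynomials and all their derivatives of order at most $k$ vanish; and
\item for some $o$, the common kernel of their symbols has dimension at most $q$.
\end{enumerate}
Then $\mathcal Z_k$ is semialgebraic and $\dim\mathcal Z_k\leq qk^3/3+O(k^2)$.
\end{lemma}

\begin{proof}
Both conditions are semialgebraic. Let $j>m_0$ and fix a point of $\mathcal Z_{j-1}$. By (ii), there are $d-q$ polynomials $P$ on the list whose symbols are linearly independent for an open set of $o$.

If $P$ has assigned order $m$, its derivatives $D^{j-m}P$ are affine functions on $L_j$. By (\ref{eqSym}), their linear parts take the values
\[ R(\xi)\,\sigma_mP(o,v) \]
on $v_o^j$, where $R$ runs through the monomials of degree $j-m$. Homogeneous polynomials of degree $i$ restrict to a space of dimension $(i+1)^2$ on the null cone. Independence of the symbols therefore gives at least $(d-q)(j-m_0+1)^2$ independent affine equations on $L_j$.

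Since $\dim L_j=dj^2+O(j)$, each fibre of $\mathcal Z_j\to\mathcal Z_{j-1}$ has dimension at most $qj^2+O(j)$, uniformly in the base point. Now sum over $j$.
\end{proof}

\subsection{Transport}

Gravitational and electromagnetic waves turn into one another as they cross a background field \cite{Gerlach}. The next lemma is an algebraic form of this transport law; compare \cite{Dencker}. Put $f_0=f_{AB}o^Ao^B$.

\begin{lemma}\label{lemTrans}
There are constants $\kappa_1,\kappa_2$ with the following property. Define
\[ \mu v=\bigl(\kappa_2\langle\alpha,\bar f_0\rangle,\ \kappa_1hf_0,\ 0,\ \kappa_1h\tilde f_0,\ 0\bigr), \]
omitting the last two entries for a single solution. If $P$ has order $j$, then on solutions $\Box P$ is given by a polynomial of order $j+1$ such that
\begin{equation}\label{eqTrans}
\sigma_{j+1}(\Box P)(o,v)=2D_\xi\bigl[\sigma_jP(o,v)\bigr]+\sigma_jP(o,\mu v).
\end{equation}
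Here $D_\xi$ holds the components of $o$ and $v$ fixed.
\end{lemma}

\begin{proof}
Differentiating the Yang--Mills and Bianchi equations gives
\begin{align*}
\Box f_{AB}&=\kappa_1\Psi_{ABCD}f^{CD}+(\text{order }1),\\
\Box\Psi_{ABCD}&=\tfrac12\kappa_2\,D_{(A}^{A'}D_B^{B'}S_{CD)A'B'}+(\text{order }2).
\end{align*}
The current enters the first equation only through its curl, which has order one. Also $\Box\phi$ has order zero. From (\ref{eqS}),
\[ \bar o^{A'}\bar o^{B'}\sigma_1S_{CDA'B'}(o,v)=2o_Co_D\langle\alpha,\bar f_0\rangle. \]
So (\ref{eqTrans}) holds when $P$ is a component of $\phi$, $f$, or $\Psi$, and likewise of $\tilde\phi$ or $\tilde f$.

For any field $Y$, the commutator $[\Box,D_a]Y$ is a sum of terms of two kinds: a curvature times $DY$, and the divergence of a curvature times $Y$. On solutions, the divergence of the Riemann tensor has order two and that of $F$ has order one. When $Y=\phi$, spacetime curvature enters only through the term $S\cdot D\phi$. Consequently, moving $\Box$ past the derivatives in a variable $X$ of order $j$ produces only terms of order $j$. By (\ref{eqSym}), $\Box X$ has order $j+1$ and symbol $\sigma_jX(o,\mu v)$.

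For general $P$, define the polynomial $\Box P$ by the chain rule:
\[ \Box P=\sum_X\frac{\partial P}{\partial X}\,\Box X+\sum_{X,X'}\frac{\partial^2P}{\partial X\partial X'}\,D^aX\,D_aX'. \]
The first sum has symbol $\sigma_jP(o,\mu v)$. The second has symbol $2D_\xi[\sigma_jP(o,v)]$.
\end{proof}

\section{Geometric Degrees of Freedom} \label{secGeom}

The main result says that, outside a small set of jets, the geometry accounts for all of the matter.

\begin{theorem}\label{thmLocal}
Let $\mathcal T$ have $p$ polarizations and size at most $N$. There are constants $k_0$ and $C$, and for each $k\geq k_0$ a closed semialgebraic set $B_k\subset\mathcal J_k$, with
\[ \dim B_k\leq\frac{p-1}{3}\,k^3+Ck^2, \]
such that the following holds. Suppose that $\Phi$ is a solution on an open set $\Omega$, and that at each point of $\Omega$ its $k$-jet in some frame lies outside $B_k$. Then every rival of $\Phi$ on $\Omega$ of size at most $N$ is a copy of $\Phi$.
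\end{theorem}

Nothing generic is assumed about the rival. Note also that the codimension of $B_k$ is at least $k^3/3-O(k^2)$. The proof occupies the rest of this section.

\subsection{Two Waves}

For a solution and a rival, the tensor $E=S-\tilde S$ vanishes. So do the tensors $\Box^iE$, which are polynomials of order $i+1$. Put
\[ \rho_i(o)v=\sigma_{i+1}(\Box^iE)(o,v). \]
We regard $\rho_i(o)$ as a real matrix with $d$ columns and one row for each component of a symmetric tensor. Its entries have order $i+1$. Direct calculation gives
\begin{equation}\label{eqRho0}
\begin{split}
\tfrac12\rho_0(o)v={}&o_Ao_B\bigl(\langle\alpha,\bar f_{A'B'}\rangle-\langle\tilde\alpha,\bar{\tilde f}_{A'B'}\rangle\bigr)+\text{c.c.}\\
&+\xi_{(a}\bigl(\langle\chi,D_{b)}\phi\rangle-\langle\tilde\chi,D_{b)}\tilde\phi\rangle\bigr),
\end{split}
\end{equation}
and Lemma \ref{lemTrans} gives
\begin{equation}\label{eqRec}
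\rho_{i+1}=2D_\xi\rho_i+\rho_i\mu.
\end{equation}
In particular, the $\rho_i$ are covariant along solutions.

Now take the symbol a second time, using a spinor $\iota$, the null vector $\eta=\iota\bar\iota$, and a polarization vector $v'$. Define
\[ H(v,v')=\langle\alpha,\bar\alpha'\rangle-\langle\tilde\alpha,\bar{\tilde\alpha}'\rangle,\qquad Q(v,v')=\langle\chi,\chi'\rangle-\langle\tilde\chi,\tilde\chi'\rangle. \]
The term $\rho_i\mu$ in (\ref{eqRec}) has order $i+1$, so it does not contribute to the symbol of $\rho_{i+1}$. Induction from (\ref{eqRho0}) therefore yields
\begin{equation}\label{eqTwo}
\sigma_{i+1}\bigl(\rho_i(o)v\bigr)(\iota,v')=2^{i+1}(\xi\cdot\eta)^i\,\tau(v,v'),
\end{equation}
where
\[ \tau(v,v')=H(v,v')\,o_Ao_B\bar\iota_{A'}\bar\iota_{B'}+\overline{H(v,v')}\,\iota_A\iota_B\bar o_{A'}\bar o_{B'}+Q(v,v')\,\xi_{(a}\eta_{b)}. \]
If $o$ and $\iota$ are linearly independent, then $\xi\cdot\eta\neq0$ and the three tensors in $\tau$ are linearly independent. In that case (\ref{eqTwo}) vanishes if and only if $H(v,v')=Q(v,v')=0$.

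\subsection{The Exceptional Set}

We apply Lemma \ref{lemCount}, with $q=p-1$, to three kinds of lists.
\begin{enumerate}[(I)]
\item Choose $\dim\tilde\g\leq N$, $\dim\tilde W\leq N$, and integers $0\leq m,r\leq d$. List the components of $\Box^iE$ for $i<m$, with order $i+1$. Also list, with order $m+1$, all coefficients in $o$ of all $(r+1)\times(r+1)$ minors having $r$ rows from $\rho_0(o),\ldots,\rho_{m-1}(o)$ and one row from $\rho_m(o)$.
\item For a single solution, list the components of $\lambda(f_{AB})$, with order one. The parameter $\lambda$ is a complex linear form on $\g_\C$. Condition (ii) of the lemma says that $\lambda\neq0$.
\item For a single solution, list $\lambda(\phi)$, with order zero. The parameter $\lambda$ is a polynomial on $W$ of degree at most $N$. Condition (ii) says that $d\lambda(\phi)\neq0$.
\end{enumerate}
There are finitely many lists. Let $k_0$ be the largest order assigned. Project each set $\mathcal Z_k$ to $\mathcal J_k$ by forgetting the parameters and the rival, and let $B_k$ be the closure of the union. Lemma \ref{lemCount} gives the stated bound on its dimension.

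From now on, $\Phi$ satisfies the hypothesis of the theorem and $\tilde\Phi$ is a rival of size at most $N$.

\subsection{Matching the Fields}

For $x\in\Omega$, let $r_i(x)$ be the maximum over $o$ of the rank of $(\rho_0(o),\ldots,\rho_i(o))$, and put $r_{-1}=0$. These functions are bounded and lower semicontinuous. So $r_0,\ldots,r_d$ are locally constant on a dense open set $\Omega'$. Since $0=r_{-1}\leq\cdots\leq r_d\leq d$, on each component of $\Omega'$ there is an $m\leq d$ with $r_{m-1}=r_m=:r$.

Call $o$ \emph{regular} at $x$ if $(\rho_0(o),\ldots,\rho_{m-1}(o))$ has rank $r$, and let $\mathcal N_o$ be its kernel. Regular spinors form a dense open set at each point. The space $\mathcal N_o$ varies smoothly with $x$ and regular $o$, and $\rho_m(o)$ vanishes on it.

The polynomials of list (I) for this $m$ and $r$ vanish identically on the component, and so do their derivatives. Fix a point $x$ of the component, and let $\mathcal K_\iota$ be the common kernel of their symbols at $\iota$. The jet of $\Phi$ is outside $B_k$, so condition (ii) of Lemma \ref{lemCount} fails. That is,
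\begin{equation}\label{eqBig}
\dim\mathcal K_\iota\geq p\quad\text{for every }\iota.
\end{equation}
For regular $\iota$ we have $\mathcal K_\iota\subset\mathcal N_\iota$, because the list contains the $\Box^iE$ with $i<m$.

Consider one of the minors. Its first $r$ rows have order $m$. So its symbol is obtained by replacing the last row with the symbol of that row, which is given by (\ref{eqTwo}). Let $v'\in\mathcal K_\iota$, and let $o$ be regular and independent of $\iota$. All the minors so obtained vanish. Hence each component of $\tau(\cdot,v')$ is a linear combination of the rows of $\rho_0(o),\ldots,\rho_{m-1}(o)$. It follows that
\begin{equation}\label{eqNull}
H(v,v')=Q(v,v')=0\qquad(v\in\mathcal N_o,\ v'\in\mathcal K_\iota).
\end{equation}
By continuity, this holds for all regular $o$.

Let $\mathcal K$ be the real span of the $\mathcal K_\iota$ for regular $\iota$. By (\ref{eqNull}), $H$ and $Q$ vanish on $\mathcal K\times\mathcal K$. Any subspace with this property has dimension at most $p$. To see this, note that the complex span of its $(\alpha,\tilde\alpha)$-components is null for $H$. Since the inner products are positive definite, that span is the graph of a complex-linear isometry defined on a subspace of $\g_\C$. Similarly, its $(\chi,\tilde\chi)$-components form the graph of an isometry defined on a subspace of $W$. The remaining component $h$ contributes at most two dimensions.

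By (\ref{eqBig}), all these bounds are attained. So for every regular $\iota$,
\begin{equation}\label{eqGraph}
\mathcal K_\iota=\mathcal K=\{(h,\alpha,\chi,U\alpha,T\chi):h\in\C,\ \alpha\in\g_\C,\ \chi\in W\},
\end{equation}
where $U$ and $T$ are isometric embeddings that do not depend on $\iota$. The same dimension bound shows that, for every regular $o$,
\begin{equation}\label{eqRad}
\mathcal K=\{v'\in\mathcal N_o:\ H(v,v')=Q(v,v')=0\text{ for all }v\in\mathcal N_o\}.
\end{equation}
Thus $\mathcal K$ is the kernel of a smooth family of linear maps and has constant dimension. So $U$ and $T$ are smooth bundle maps on $\Omega'$.

Since $\rho_0(o)$ vanishes on $\mathcal K$, we may insert (\ref{eqGraph}) in (\ref{eqRho0}). Taking $\chi=0$ and using both $\alpha$ and $i\alpha$ gives $f=U^*\tilde f$. Taking $\alpha=0$ gives $D\phi=T^*D\tilde\phi$. But for every null $\xi$, the equation $E_{ab}\xi^a\xi^b=0$ reads
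\[ 2|f_0|^2+|D_\xi\phi|^2=2|\tilde f_0|^2+|D_\xi\tilde\phi|^2. \]
So $\tilde f$ and $D\tilde\phi$ have no components orthogonal to the images of $U$ and $T$. Using $E=0$ once more, we obtain
\begin{equation}\label{eqMatch}
\tilde f=Uf,\qquad D\tilde\phi=TD\phi,\qquad \tilde V(\tilde\phi)=V(\phi).
\end{equation}

\subsection{Matching the Connections}

Take $x\in\Omega'$ and a regular $o$. Parallel transport $o$ and the frame along a short null geodesic with tangent $\xi$, and consider solutions $v(s)$ of $2\dot v=\mu v$. By (\ref{eqRec}),
\[ 2\frac{d}{ds}(\rho_iv)=\rho_{i+1}v. \]
The rows of $\rho_m$ are smooth combinations of the earlier rows. So $(\rho_0v,\ldots,\rho_{m-1}v)$ obeys a homogeneous linear differential equation, and the transport preserves $\mathcal N_o$.

Contracting (\ref{eqRho0}) with $\bar o^{A'}\bar o^{B'}$ shows that $\langle\alpha,\bar f_0\rangle=\langle\tilde\alpha,\bar{\tilde f}_0\rangle$ on $\mathcal N_o$. For two transported vectors in $\mathcal N_o$ we therefore have
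\[ 2\frac{d}{ds}H(v,v')=\kappa_1h\bigl(\langle f_0,\bar\alpha'\rangle-\langle\tilde f_0,\bar{\tilde\alpha}'\rangle\bigr)+\overline{\kappa_1h'}\bigl(\langle\alpha,\bar f_0\rangle-\langle\tilde\alpha,\bar{\tilde f}_0\rangle\bigr)=0. \]
Also $Q(v,v')$ is constant, since $\chi$ and $\tilde\chi$ are. By (\ref{eqRad}), the transport preserves $\mathcal K$.

Start with $v(0)=(0,\alpha,\chi,U\alpha,T\chi)$. Because $h(0)=0$, the four matter components have zero derivative at $s=0$. Differentiating $\tilde\alpha=U\alpha$ and $\tilde\chi=T\chi$ there gives $D_\xi U=0$ and $D_\xi T=0$. The regular null vectors span the tangent space, so $U$ and $T$ are parallel on $\Omega'$.

\subsection{Matching the Theories}

On $\Omega'$ we now have $D^j\tilde f=UD^jf$ and $D^{j+1}\tilde\phi=TD^{j+1}\phi$ for all $j\geq0$. By (II), the components of $f,\ldots,D^{k-1}f$ span $\g_\C$ at every point of $\Omega$. By (III) with affine $\lambda$, those of $D\phi,\ldots,D^k\phi$ span $W$.

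Near any point of $\Omega$, choose bases from among these components. They express $U$ and $T$ by formulas that are smooth on a whole neighbourhood of the point. So $U$ and $T$ extend to $\Omega$. By continuity, they remain parallel and isometric, and (\ref{eqMatch}) still holds. The section $c=\tilde\phi-T\phi$ is then parallel. This proves (\ref{eqCopy}).

Parallel maps intertwine curvatures:
\[ [\tilde F_{ab},Uz]=U[F_{ab},z],\qquad \tilde F_{ab}\cdot Tw=T(F_{ab}\cdot w),\qquad \tilde F_{ab}\cdot c=0. \]
The self-dual and anti-self-dual parts of these identities give (\ref{eqLie}) and (\ref{eqRep}) when $y$ is a component of $f$. Differentiation gives them when $y$ is a component of any $D^jf$. These components span, so the identities hold for all $y$.

Finally, $\lambda(w)=\tilde V(Tw+c)-V(w)$ is a parallel field of polynomials of degree at most $N$, and $\lambda(\phi)=0$. Suppose that $\lambda\neq0$ on some component of $\Omega$. Let $j\geq1$ be least such that $d^j\lambda(\phi)$ does not vanish identically there. At a point where it is nonzero, some component of $d^{j-1}\lambda$ satisfies both conditions of Lemma \ref{lemCount} for list (III). The jet at that point then lies in $B_k$, contrary to hypothesis. So (\ref{eqPot}) holds, and Theorem \ref{thmLocal} is proved. \qed

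\section{Background-Independence} \label{secBI}

Belot's definitions concern whole solutions, so we must show that these generically avoid $B_k$. Solutions are counted as gauge equivalent when they are related by a diffeomorphism together with a bundle isomorphism.

\subsection{Spatially Compact Solutions}

Fix a closed connected oriented three-manifold $\Sigma$ and a $G$-bundle over it. Cauchy data are tuples $u=(\gamma,A,\phi;K,\mathcal E,\pi)$, where the electric field $\mathcal E$ is a vector density. They satisfy the Hamiltonian, momentum, and Gauss constraints, written $\Con(u)=0$. The $\z$-part of the Gauss constraint is a divergence, so we restrict the target of $\Con$ by requiring that this part integrate to zero.

Call data \emph{free of symmetry} if $d\Con$ is onto this target. The constraints generate the evolution. So an element of the cokernel is a lapse, shift, and gauge parameter under which the data do not change \cite{Moncrief,Arms}. The condition thus says that the data have no infinitesimal symmetries except the constants in $\z$. Let $\mathcal C$ be the set of solutions of the constraints that are free of symmetry, with the $C^\infty$ topology.

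We use two standard facts about the Cauchy problem \cite{CB}. Smooth solutions of the constraints have globally hyperbolic developments. And on a fixed globally hyperbolic spacetime, two solutions of (\ref{eqM}) that are gauge equivalent near a Cauchy surface are gauge equivalent everywhere.

\begin{theorem}\label{thmGlobal}
Let $\mathcal T$ have size at most $N$. There is an open dense set $\mathcal C_N\subset\mathcal C$ such that every globally hyperbolic development $\Phi$ of data in $\mathcal C_N$ has the following properties.
\begin{enumerate}[(a)]
\item Every rival of size at most $N$ is a copy of $\Phi$ near $\Sigma$.
\item Every solution of $\mathcal T$ with the same metric as $\Phi$ determines an element of $\Gamma/G_1$. Two solutions that determine the same element differ, up to gauge, by a flat $Z$-bundle.
\end{enumerate}
Hence the gauge equivalence classes that share the geometry of $\Phi$ depend on at most
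\[ \dim(\Gamma/G_1)+b_1(\Sigma)\dim Z \]
parameters, and this sector of $\mathcal T$ is nearly background-independent.
\end{theorem}

The space $\mathcal C$ is a Baire space. So on the dense set $\bigcap_N\mathcal C_N$, statement (a) holds for rivals of every size.

The proof needs a supply of perturbations that respect the constraints.\footnote{Lemma \ref{lemPert}(i) is the usual linearization stability argument \cite{FM,Arms}. For an earlier use of jets to prove genericity results for the constraints, see \cite{BCS}.}

\begin{lemma}\label{lemPert}
Let $u\in\mathcal C$ and $k\geq2$.
\begin{enumerate}[(i)]
\item Given smooth $u_1,\ldots,u_n\in\ker d\Con$, there is a family $u(t)\in\mathcal C$, for small $t\in\mathbb R^n$, with $u(0)=u$ and $\partial_iu(0)=u_i$. It is smooth in $t$ as a map into $C^{k+1}$, and $u(t)\to u$ in $C^\infty$ as $t\to0$.
\item For each $x\in\Sigma$, the differential of the spacetime jet at $x$ maps the smooth elements of $\ker d\Con$ onto $L_2\oplus\cdots\oplus L_k$.
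\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^j$ be the space of variations whose first three entries are in $C^{j,1/4}$ and whose last three are in $C^{j-1,1/4}$. Consider variations in which $\delta\gamma$ is a function times $\gamma$, $\delta K$ is the conformal Killing operator applied to a vector field, $\delta\mathcal E$ is the densitized covariant gradient of a section of $\g$, and the other entries vanish. On these, $d\Con$ is a determined elliptic system of second order. Its range has finite codimension. By surjectivity, adding finitely many smooth variations gives a right inverse $\mathsf R$ of $d\Con$. Schauder estimates make $\mathsf R$ bounded from $C^{j-2,1/4}$ to $X^j$ for every $j\geq2$.

(i) Solve
\[ \Con\Bigl(u+\sum t_iu_i+\mathsf Ry\Bigr)=0 \]
for $y=y(t)$ by the implicit function theorem. Elliptic regularity makes the resulting data smooth. Applying the theorem in each $X^j$ and using local uniqueness gives convergence in $C^\infty$. Surjectivity of $d\Con$ persists for small $t$.

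(ii) Use a local gauge, and coordinates that are centred and orthonormal at $x$. Obtain frames from the coordinates by Gram--Schmidt. The field equations eliminate time derivatives. So the variables of order $j$ at $x$ depend on at most $j$ derivatives of $(\gamma,A,\phi)$ and $j-1$ derivatives of $(K,\mathcal E,\pi)$. In their linearizations, and in $d\Con$, the terms with the maximal number of derivatives agree at $x$ with those of the free theory. By this we mean linearized gravity, Maxwell fields, and massless scalars on Minkowski spacetime.

Let $z$ be the data of a real plane wave of the free theory, in transverse traceless and radiation gauge. Let $b$ be a cutoff function equal to one near the origin. Put
\[ z_\varepsilon(y)=b(y/\sqrt\varepsilon)\,z(y/\varepsilon), \]
with the last three entries multiplied by $\varepsilon^{-1}$. The wave satisfies the free constraints. The errors in $d\Con(z_\varepsilon)$ come from lower-order terms, from derivatives of the cutoff, and from variation of the coefficients over a ball of radius $O(\sqrt\varepsilon)$. Each is smaller than the principal terms by a factor $O(\sqrt\varepsilon)$. Thus
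\[ \|\mathsf R\,d\Con(z_\varepsilon)\|_{X^j}=O(\varepsilon^{1/2-j-1/4})=o(\varepsilon^{-j}). \]
The variation $z_\varepsilon-\mathsf R\,d\Con(z_\varepsilon)$ is smooth and lies in $\ker d\Con$. For $2\leq j\leq k$, the variation that it induces in $L_j$, multiplied by $\varepsilon^j$, tends to the $L_j$-component of the jet of the plane wave.

For a wave with profile $\cos(\xi\cdot y+\theta)$, that component is $\cos(\theta+j\pi/2)\,v_o^j$. Rescaling $\xi$ separates the different values of $j$, and the $v_o^j$ span $L_j$. So finitely many plane waves have jets that form a basis of $L_2\oplus\cdots\oplus L_k$. Their corrected versions still give a basis for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGlobal}]
Choose $k$ so large that the projection of $B_k$ to $L_2\oplus\cdots\oplus L_k$ has codimension at least four. Cover $\Sigma$ by finitely many compact coordinate patches with local gauges. Let $\mathcal C_N$ consist of the data whose jets, in the associated frames, avoid $B_k$ on every patch. This set is open because $B_k$ is closed.

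Let $u\in\mathcal C$. By Lemma \ref{lemPert} and compactness, there is a family $u(t)$, for small $t\in\mathbb R^n$, whose projected jet at $x$ is a submersion in $t$ for every $x$ in every patch. The projection of $B_k$ is a finite union of submanifolds of codimension at least four. So the pairs $(t,x)$ at which the jet lies in $B_k$ are contained in finitely many $C^1$ submanifolds of dimension at most $n-1$. Their images in $\mathbb R^n$ have measure zero. Hence $u(t)\in\mathcal C_N$ for arbitrarily small $t$, and $\mathcal C_N$ is dense.

For data in $\mathcal C_N$, the jets avoid $B_k$ on a neighbourhood of $\Sigma$. Theorem \ref{thmLocal} gives (a).

For a rival in the same theory, $(U,T,c)$ is a $\Gamma$-valued function in local gauges. Its class in $\Gamma/G_1$ is independent of the gauges. The class is also constant, since the triple is parallel.

If two rivals have the same class, composing one triple with the inverse of the other gives a $G_1$-gauge transformation near $\Sigma$. This identifies their induced $G_1$-connections and their scalar fields, and their $\z$-curvatures agree. Uniqueness in the Cauchy problem extends these conclusions to the whole spacetime. The local lifts of the identification to the two $G$-bundles form a principal $Z$-bundle with a connection. Its curvature is the difference of the $\z$-curvatures, so it is flat. This proves (b).

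Flat $Z$-bundles are classified by $\mathrm{Hom}(\pi_1\Sigma,Z)$, which has dimension $b_1(\Sigma)\dim Z$. Finally, any solution with the same geometry as $\Phi$ can be pulled back so as to have the same metric.
\end{proof}

\begin{remark}[Existence of Data]\label{remData}
Every theory has data free of symmetry. Take a closed hyperbolic three-manifold $(\Sigma,\gamma_0)$ and the trivial bundle. Choose $A$ with holonomy group $G$, and $\phi$ with values spanning $W$. Put $\mathcal E=0$, $\pi=0$, $\gamma=\psi^4\gamma_0$, and $K=\theta\gamma/3$, where $\theta$ is a constant with $\theta^2>3\max V(\phi)$. The constraints reduce to
\[ -8\Delta\psi=(6+|D\phi|^2)\psi+|B|^2\psi^{-3}-(\tfrac23\theta^2-2V(\phi))\psi^5, \]
with $B$ the magnetic field and norms taken in $\gamma_0$. Small and large positive constants are sub- and supersolutions, so there is a positive solution.

The lapse $\nu$ of a symmetry preserves the mean curvature. Hence, now using $\gamma$,
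\[ \Delta\nu=(\theta^2/3+|B|^2/2-V(\phi))\nu, \]
and so $\nu=0$. The shift is then a Killing field of $\gamma$. It vanishes because a closed hyperbolic manifold admits no nontrivial circle action \cite{CR}. The gauge parameter is parallel and annihilates $\phi$, so it lies in $\z$.
\end{remark}

Here are some verdicts for the sector described by Theorem \ref{thmGlobal}.
\begin{enumerate}[(1)]
\item For $SO(3)$ Yang--Mills theory, $\Gamma=G_1$ and $Z$ is trivial. The sector is fully background-independent.
\item For the gauge and Higgs fields of the Standard Model, $\Gamma/G_1$ and $Z$ are finite. Each geometry in the sector belongs to only finitely many physical possibilities.
\item For the hundred scalar fields of Example \ref{exMany}, the geometry fixes the fields up to a Euclidean motion of $W$.
\item For the Einstein--Maxwell theory, at most $1+b_1(\Sigma)$ parameters remain. When $\Sigma=S^3$, the circle of duality rotations does occur. So Belot's description of the generic sector as fully background-independent \cite[\S7.4]{Belot} requires that duality-related solutions be identified.
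\end{enumerate}

\subsection{A Comparative Measure}

For a set $\mathcal X$ of germs of solutions, let $n_k(\mathcal X)$ be the dimension of the Zariski closure of the set of their $k$-jets. Put
\[ \delta(\mathcal X)=\limsup_{k\to\infty}\,3n_k(\mathcal X)/k^3,\qquad \delta(\emptyset)=0. \]
This counts the polarizations available within $\mathcal X$. Call a germ \emph{exceptional} if some solution of the same theory has the same metric but is not related to it by gauge transformations and constant internal symmetries.

\begin{definition}[Index of Background-Independence]
The \emph{index} of a theory is
\[ \beta=1-\frac{\delta(\text{exceptional germs})}{\delta(\text{all germs})}. \]
\end{definition}

Vacuum general relativity has $\beta=1$. The definition also makes sense for Belot's hybrid theory, in which a test scalar field propagates on a vacuum metric. There every germ is exceptional, so $\beta=0$.

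\begin{corollary}
Every theory of Section \ref{secFields} has $\beta\geq1/p$. Equality holds in Example \ref{exTwo}. In particular, the coefficient $(p-1)/3$ in Theorem \ref{thmLocal} cannot in general be lowered.
\end{corollary}

\begin{proof}
By Lemma \ref{lemPert} and Remark \ref{remData}, the jets of solutions project onto a set with nonempty interior in $L_2\oplus\cdots\oplus L_k$. So $\delta(\text{all germs})=p$. The jets of exceptional germs lie in $B_k$, and a semialgebraic set has the same dimension as its Zariski closure. So these germs have $\delta\leq p-1$. In Example \ref{exTwo} they include all Ricci-flat germs with $\phi\equiv0$, for which $\delta=2=p-1$.
\end{proof}

Thus the index separates the Einstein--Maxwell theory, and all of its Yang--Mills--Higgs relatives, from the hybrid theory. Belot's categories place the Einstein--Maxwell and hybrid theories in the same middle ground.

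\section{Discussion} \label{secDisc}

\subsection{What Geometry Determines}

The results hold however many matter fields there are. The step that makes this possible is the passage from (\ref{eqNull}) to (\ref{eqGraph}), which uses the fact that every field contributes positively to the energy. A test field contributes nothing, and for it that step fails.

The conclusion also reaches beyond Belot's definitions, which compare solutions within a single theory. A generic metric singles out a smallest matter theory in our class, up to the global form of the gauge group. Every other theory in the class that produces this metric contains that one, with its remaining fields inert.

\subsection{Limits}

Theorem \ref{thmLocal} is a uniqueness theorem. It does not give Rainich-type conditions for a metric to admit a source, or a practical formula for the source. The sets $B_k$ are defined by explicit equations, but the least $k$ for which they are proper has not been computed.

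Theorem \ref{thmGlobal} does not assert density near data with symmetries, where the space of solutions of the constraints can be singular. Finally, the proofs cover minimally coupled bosonic fields with polynomial potentials in four dimensions. Dirac fields would need a further argument, since their classical energy is not positive.

\end{document}
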